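\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title[Local Lefschetz via the Hodge index theorem]
{Koll\'ar's local Lefschetz theorem \\ via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

On a projective variety of dimension $\geq 3$, a line bundle is
numerically trivial as soon as it is so on an ample divisor
\cite[p.305]{Kle66}. The singularities play no role, because the claim
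reduces to the Hodge index theorem for surfaces. This note shows that the
main result of \cite{Kol13}, which is a local counterpart of this fact, also
reduces to the Hodge index theorem for surfaces.

\begin{thm} \cite[Thm.13]{Kol13} \label{main.thm}
Let $X,Y$ be normal analytic spaces of dimension $\geq 4$,
$f:Y\to X$ a proper, bimeromorphic morphism and $L$ a line bundle on $Y$
that is ample on the fibers of $f$. Suppose that $f$ restricts to an
isomorphism $Y\setminus Z_Y\cong X\setminus Z$, where $Z_Y$ is a closed
analytic subset of codimension $\geq 2$ and $Z=f(Z_Y)$ has dimension $\leq 1$.

Fix an effective Cartier divisor $X_0\subset X$ with $Z\cap X_0=\{p\}$ and a
contractible open set $U\ni p$, taken small enough in case $Z_Y$ is reducible.
Write $U_0:=U\cap X_0$. Then these three conditions are equivalent.
\begin{enumerate}
\item $f^{-1}(U)\to U$ is an isomorphism.
\item $c_1(L)=0$ in $H^2(U\setminus Z,\q)$.
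\item $c_1(L)=0$ in $H^2(U_0\setminus\{p\},\q)$.
\end{enumerate}
\end{thm}

The proviso on $U$ is implicit in \cite{Kol13}, where the claim is treated as
local at $p$. It cannot be omitted; see (\ref{examples}.3).

\begin{say}[Idea of the proof] \label{idea}
Only (3) $\Rightarrow$ (1) needs work. Let $t$ be an equation of $X_0$ and set
$Y_0:=f^{-1}(X_0)$, $F:=f^{-1}(p)$. By (3), the Chern class of $L|_{Y_0}$ lifts
to a class $\xi$ with support in $F$. To a 3-fold $T\subset Y$ not contained in
$Y_0$ we attach the number
$$
q(T):=\bigl(\xi^2\cdot \dv(t|_T)\bigr).
$$
The Hodge index theorem gives $q(T)\leq 0$ whenever $T\not\subset Z_Y$.
On the other hand, the values of $q$ on the components of a principal divisor
on a 4-fold add up to $0$. Hence each of them is $0$. If $F$ contains a curve,
then it is easy to arrange that one component has $q<0$, a contradiction.
\end{say}

The argument does not use normality or the bound on $\dim Z$, and $L$ has to
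be defined only on $Y_0$; see Theorem \ref{num.thm}.

\subsection*{Comments on earlier work}{\ }

The proof in \cite{Kol13} compares cup products on $Y_0$ and on a nearby
fiber. It needs the deformation retractions of a Milnor tube, Hamm's theorem on
the homotopy type of singular Stein spaces \cite{Ham83} and the negativity lemma
on a resolution of $Y_0$. None of these appears below. We compute only on
surfaces over $t=0$, and only spaces of dimension $\leq 3$ are resolved.

Later work on local Picard groups dispenses with $f$, but it concerns schemes
and line bundles on the whole punctured neighborhood, that is, the case
$Z=\{p\}$. Bhatt and de~Jong \cite{BdJ14} use absolute integral closures in
positive characteristic, \cite{Kol16} adds reduction to finite fields and the
local Picard scheme, and \cite[Tag 0F2B]{Stacks} has a cohomological proof for
bundles that are trivial on the punctured divisor. I know of no proof of
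Theorem \ref{main.thm} in its full generality besides the original one.

Several ingredients here are borrowed. The class $\xi$ and the use of
negativity on surfaces are from \cite[Lem.17]{Kol13}.
Lemmas \ref{surf.lem} and \ref{zar.lem} are classical results of Mumford and
Zariski, reproved for convenience, and the correction term $B$ in
Lemma \ref{3fold.lem} imitates Mumford's pull-back \cite{Mum61}.
The inequality $q\leq 0$ is a local analog of the upper semicontinuity of
self-intersection numbers in projective families \cite[Thm.14]{Kol15}.
What seems to be new is that this inequality, summed over a principal divisor,
already implies the Lefschetz theorem.

\section{Definitions and examples}

Analytic subsets are closed and carry the reduced structure. A function and its
pull-backs are denoted by the same letter. To {\it shrink} $X$ means to replace
it by a Stein neighborhood of $p$, and all spaces over $X$ by the
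corresponding preimages.

\begin{defn}[Intersection numbers] \label{int.defn}
For a compact analytic subset $K$ of an analytic space $V$ write
$H^i_K(V):=H^i(V,V\setminus K,\q)$. A class $\alpha\in H^{2k}_K(V)$ can be
evaluated on any analytic $k$-cycle $\Gamma$, compact or not \cite{BH61}.
The resulting number $(\alpha\cdot\Gamma)\in\q$ depends only on a neighborhood
of $K$ and satisfies the projection formula for proper morphisms.

Let $V$ be reduced of pure dimension $k+1$ and $g$ a holomorphic function with
nowhere dense zero set. Its divisor is a $k$-cycle $\dv(g|_V)$. We use three
standard rules; see \cite{BH61} and \cite[Secs.19.1, 1.4, 2.4]{Ful98}.
\begin{enumerate}
\item Principal divisors are homologous to zero:
$\bigl(\alpha\cdot\dv(g|_V)\bigr)=0$ for every $\alpha\in H^{2k}_K(V)$.
\item If $\pi:M\to V$ is a resolution then $\pi_*\dv(g|_M)=\dv(g|_V)$.
\item Intersection of divisors is commutative: if $\dv(u|_V)=\sum a_jT_j$ and
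$\dv(t|_V)=\sum b_lD_l$ have no common component, then
$$
\tsum a_j\dv(t|_{T_j})=\tsum b_l\dv(u|_{D_l}).
$$
\end{enumerate}
\end{defn}

\begin{say}[Results used] \label{used}
Besides the above and the basics of analytic sets, we need the following.
Here $f:Y\to X$ is proper and $p\in X$.
\begin{enumerate}
\item \cite[Sec.1]{Nak87}, \cite[Chap.IV]{BS76}
If a line bundle $H$ is ample on $f^{-1}(p)$, then it is $f$-ample after
shrinking $X$. Given a coherent sheaf $G$, there is then an $m>0$ such that,
after shrinking again, $G\otimes H^m$ is generated by finitely many sections.
\item (Hironaka; see \cite{BM97}) Near a compact set, a reduced analytic space
has a projective resolution on which the preimage of a given Cartier divisor
has simple normal crossing support.
\item (Hodge index theorem \cite[V.1.9]{Har77}) Let $A$ be an ample divisor and
$N$ a $\q$-divisor on a smooth projective surface. If $(N\cdot A)=0$ then
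$(N^2)\leq 0$.
\end{enumerate}
\end{say}

The next examples show where the assumptions enter. They are not needed for
the proof.

\begin{exmp} \label{examples}
(1) Let $Y$ be a small resolution of $(xy=z^2-t^2)\subset\cc^4$ with exceptional
curve $C$, and let $(L\cdot C)=1$. Then $C$ is a $(-2)$-curve on $Y_0$, so
$\xi=-\frac12[C]$ and $q(Y)=-\frac12$. Thus the inequality $q\leq0$ can be
strict and Theorem \ref{main.thm} fails in dimension 3. This does not conflict
with (\ref{int.defn}.1), since $\xi$ is defined only on $Y_0$.

(2) Let $Y$ be the blow-up of the $t$-axis in $\cc^4$, with exceptional divisor
$E$ and $L=\oo_Y(-E)$. The divisor of another coordinate function is $T+E$, where
$q(T)=-1$ and $q(E)=1$. So $q\leq 0$ can fail for exceptional 3-folds. This is
why $Z_Y$ must have codimension $\geq 2$.

(3) Let $U=X$ be the cone of $2\times 3$ matrices $(x_{ij})$ of rank $\leq 1$ and
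$f$ a projective small resolution. Take $X_0=(x_{11}=1)\cong\cc^3$, any
$p\in X_0$ and $Z=\{0,p\}$. Then (\ref{main.thm}.3) holds and (\ref{main.thm}.1)
fails. Here $Z_Y$ is reducible and $U$ is too large.
\end{exmp}

\section{The numerical theorem}

We prove the following more general statement. Theorem \ref{main.thm} is
derived from it in Section \ref{small.sec}.

\begin{thm} \label{num.thm}
Let $f:Y\to X$ be a projective morphism of reduced analytic spaces, where $Y$
has pure dimension $d\geq 4$. Assume that the positive dimensional
components of all fibers lie in an analytic subset $Z_Y\subset Y$ of
codimension $\geq 2$. Let $t$ be a holomorphic function on $X$, vanishing at a
point $p$, such that $Y_0:=(t=0)\subset Y$ is nowhere dense. Set
$F:=f^{-1}(p)$.

Let $L$ be a line bundle on $Y_0$ such that $c_1(L)=0$ in
$H^2(Y_0\setminus F,\q)$. Then $(L\cdot C)=0$ for every irreducible curve
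$C\subset F$.
\end{thm}

Proof. We may shrink $X$ at will; in particular $X$ is Stein. By the cohomology
sequence of the pair $(Y_0,Y_0\setminus F)$, the class $c_1(L)$ lifts to some
$\xi\in H^2_F(Y_0)$.

Let $H$ be $f$-ample and $I_C$ the ideal sheaf of $C$. By (\ref{used}.1), sections
of $I_C\otimes H^m$ give a finite dimensional linear system whose base locus
is $C$. Given an analytic subset of $Y$, a very general member contains none of
its (countably many) irreducible components of dimension $\geq 2$. Choose
$d-3$ such members one after the other. Let $W$ be the intersection of the first
$d-4$ (so $W=Y$ if $d=4$) and $T$ the intersection of all of them. Then
$C\subset T\subset W$, the sets $W$ and $T$ have pure dimensions 4 and 3, none
of their components lies in $Y_0$, and
$$
\dim (W\cap Z_Y)\leq 2,\qquad \dim (T\cap Z_Y)\leq 1.
\eqno{(\ref{num.thm}.1)}
$$

Next we enlarge $T$ to a principal divisor on $W$. Write
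$\dv(t|_W)=\sum b_lD_l$. By (\ref{num.thm}.1), $f$ is generically finite on
each $D_l$ and on each component of $W$. None of these is mapped into $f(T)$,
since $\dim f(T)\leq 3$ and $f(T)\cap(t=0)=f(T\cap Y_0)$ has dimension $\leq 2$.
We may assume that the analytic set $f(T)$ is defined by finitely many
holomorphic functions on $X$. A very general linear combination $u$ of them
vanishes on $T$, but not on any $D_l$ or on any component of $W$. Write
$\dv(u|_W)=\sum a_jT_j$ with $a_j>0$. The 3-folds $T_j$ include the components
of $T$. None of them lies in $Y_0$, by the choice of $u$, or in $Z_Y$,
by (\ref{num.thm}.1).

The class $\xi^2$ is defined on each $D_l\subset Y_0$. Thus (\ref{int.defn}.3)
and (\ref{int.defn}.1) give
$$
\tsum_j a_j\bigl(\xi^2\cdot\dv(t|_{T_j})\bigr)=
\tsum_l b_l\bigl(\xi^2\cdot\dv(u|_{D_l})\bigr)=0.
\eqno{(\ref{num.thm}.2)}
$$
(Only the finitely many components that meet $F$ contribute.) By
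Lemma \ref{3fold.lem} every term on the left is $\leq 0$, so every term is $0$.
In particular $\bigl(\xi^2\cdot\dv(t|_T)\bigr)=0$.

By (\ref{num.thm}.1), no component $S$ of the effective 2-cycle $\dv(t|_T)$ lies
in $F$. So $(\xi^2\cdot S)\leq 0$ by Lemma \ref{surf.lem}, and again equality
must hold for every $S$. One of these surfaces contains $C$, hence
$(L\cdot C)=(\xi\cdot C)=0$ by the second part of Lemma \ref{surf.lem}. \qed
\medskip

It remains to prove the two inequalities. In the next two lemmas we keep the
above notation, with $X$ Stein.

\begin{lem} \label{3fold.lem}
Let $T\subset Y$ be any irreducible 3-fold that lies neither in $Y_0$ nor
in $Z_Y$. Then $\bigl(\xi^2\cdot\dv(t|_T)\bigr)\leq 0$.
\end{lem}

Proof. After shrinking $X$ there is a resolution $\pi:M\to T$ such that
$M_0:=\dv(t|_M)$ has simple normal crossing support, and a line bundle $A$ on $M$
that is ample over $X$. Set $K:=\pi^{-1}(F)$ and keep writing $\xi,L$ for their
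pull-backs to the support of $M_0$. By (\ref{int.defn}.2) we need to show that
$(\xi^2\cdot M_0)\leq 0$. Write
$$
M_0=R+\tsum m_iE_i,
$$
where the $E_i$ are the components contained in $K$. They are smooth projective
surfaces.

Note that $R$ meets every connected component of $\bigcup E_i$. Otherwise such a
component has a relatively compact open neighborhood $\Omega$ with
$|t|>\epsilon>0$ on $\partial\Omega$. For $|c|<\epsilon$ the surfaces
$\Omega\cap(t=c)$ are then compact, so they have finite image in the Stein
space $X$. They cover a nonempty open subset of $M$. This is impossible since
$T\not\subset Z_Y$, and so $M\to X$ is generically finite.

By Lemma \ref{zar.lem} the matrix $(E_i\cdot E_j\cdot A)$ is therefore
invertible. Hence there is a $\q$-divisor $B\in\sum\q E_i$ such that
$$
\bigl((L+B)\cdot A\cdot E_i\bigr)=0\qtq{for every} i.
$$
Its cycle class $[B]\in H^2_K(M)$ restricts to $M_0$; set
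$\eta:=\xi+[B]\in H^2_K(M_0)$. On $E_i$ this is the class of the $\q$-divisor
$L+B$, thus $(\eta^2\cdot E_i)\leq 0$ by the Hodge index theorem.
Lemma \ref{surf.lem}, applied to the components of $R$, gives
$(\eta^2\cdot R)\leq 0$. Adding up, $(\eta^2\cdot M_0)\leq 0$.

Finally, adding $B$ did not change the total. Indeed, for any
$\alpha\in H^2_K(M_0)$,
$$
\bigl((\alpha\cup[E_i])\cdot M_0\bigr)=
\bigl((\alpha\cup c_1(\oo_M(M_0)))\cdot E_i\bigr)=0.
\eqno{(\ref{3fold.lem}.1)}
$$
The first equality holds with $M_0$ replaced by any one of its components $S$:
it is a tautology if $S=E_i$, and otherwise both sides are the degree of $\alpha$
on the curve $S\cap E_i$. The second holds since $\oo_M(M_0)$ is trivial.
As $\eta^2-\xi^2=(\eta+\xi)\cup[B]$, we get
$(\xi^2\cdot M_0)=(\eta^2\cdot M_0)\leq 0$. \qed
\medskip

The remaining two lemmas are well known; see \cite{Mum61} and
\cite[III.8.2]{BPV84}.

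\begin{lem} \label{surf.lem}
Let $S$ be an irreducible surface and $\sigma:S\to Y_0$ a proper morphism such
that $K:=\sigma^{-1}(F)\neq S$. Then $(\eta^2\cdot S)\leq 0$ for every
$\eta\in H^2_K(S)$. If equality holds, then $(\eta\cdot C)=0$ for every
irreducible curve $C\subset K$.
\end{lem}

Proof. By the projection formula we may replace $S$ by a resolution. Then
$H^2_K(S)\cong H_2(K,\q)$ by duality, so $\eta$ is the class of a $\q$-linear
combination of the curves in $K$. Since $X$ is Stein, some holomorphic function
on $X$ vanishes at $p$ but not on $S$. Thus, by Lemma \ref{zar.lem}, the
intersection form on these curves is negative semidefinite. An isotropic vector
of a semidefinite form lies in its kernel. \qed

\begin{lem} \label{zar.lem}
Let $M$ be a complex manifold of dimension $r\in\{2,3\}$ and
$R+\sum m_iE_i$ the divisor of a holomorphic function. Here the $E_i$ are finitely
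many distinct, compact, prime divisors, $m_i>0$ and $R$ contains none of them.
If $r=3$, let $A$ be a line bundle on $M$ that is ample on each $E_i$.

Then the form $\langle B,B'\rangle:=(B\cdot B'\cdot A^{r-2})$ is negative
semidefinite on $\sum\q E_i$. It is negative definite if $R$ meets every
connected component of $\bigcup E_i$.
\end{lem}

Proof. Write $B=\sum x_im_iE_i$. Eliminating $\langle E_i,E_i\rangle$ by means of
the relation $\langle E_i,R+\sum_j m_jE_j\rangle=0$ gives
$$
\langle B,B\rangle=-\tsum_i x_i^2m_i\langle E_i,R\rangle
-\tsum_{i<j}(x_i-x_j)^2m_im_j\langle E_i,E_j\rangle.
$$
Each pairing on the right is $\geq 0$, and it is $>0$ if the two divisors meet.
So $\langle B,B\rangle\leq 0$. In case of equality, $x_i$ is constant on each
connected component of $\bigcup E_i$, and zero on those that meet $R$. \qed

\section{Small modifications and exceptional divisors}
\label{small.sec}

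\begin{say}[Proof of Theorem \ref{main.thm}]
The implication (1) $\Rightarrow$ (2) holds because $H^2(U,\q)=0$, and
(2) $\Rightarrow$ (3) because $U_0\setminus\{p\}\subset U\setminus Z$.

Assume (3). Over a small connected neighborhood of $p$ in $U$, the divisor $X_0$
has an equation $t$, the bundle $L$ is $f$-ample by (\ref{used}.1), and $f$
identifies $Y_0\setminus F$ with $X_0\setminus\{p\}$. By Theorem \ref{num.thm},
the ample line bundle $L|_F$ has degree 0 on every curve, so the projective set
$F$ is finite. Hence $f$ is finite over a neighborhood of $p$. Since it is
bimeromorphic and $X$ is normal, it is an isomorphism there. This proves (1) for
small $U$.

If $Z_Y$ is irreducible, then $Z_Y\cap Y_0=F$ is finite and nonempty, so $Z_Y$ is
a point or a curve that is not contracted by $f$. Thus $f$ is finite everywhere
and (1) holds for every $U$. \qed
\end{say}

Theorem \ref{num.thm} does not require $L$ to extend to $Y$. It therefore also
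shows that exceptional divisors persist in deformations, as in
\cite[Prop.22]{Kol13}.

\begin{cor}
Let $f:Y\to X$ be a projective, bimeromorphic morphism of reduced spaces of pure
dimension $\geq 4$ and $t:X\to\dd$ a flat morphism to the disc such that
$Y_0\to X_0$ is bimeromorphic. Let $E_0$ be a Cartier divisor on $Y_0$ that is
supported in a fiber $F$ of $f$ and has nonzero degree on some curve in $F$.
Then $f$ has an exceptional divisor that meets $(t=c)$ for all small $|c|$.
\end{cor}

Proof. The bundle $L:=\oo_{Y_0}(E_0)$ is trivial on $Y_0\setminus F$. By
Theorem \ref{num.thm}, the analytic set formed by the positive dimensional
components of the fibers has a component $E$ of codimension 1 that meets $F$.
Since $Y_0\to X_0$ is bimeromorphic, $E\not\subset Y_0$. So $t|_E$ is an open map,
and its image contains $0$. \qed

\end{document}
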